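\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\smallskip\emph{Step~#1}~[#2].}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\degree}{\mathrm{d}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On second symmetric products of curves]{On second symmetric products of curves and isotropic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g$.
Bastianelli proved that $C^{(2)}$ has degree of irrationality at least $g-1$ if $C$ is very general, and that for $g\geq 3$ no family of curves of gonality less than $\gon(C)$ covers $C^{(2)}$.
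We derive both theorems from one dimension count in a symplectic vector space, combined with classical facts on curves.
The argument is shorter than the known ones, and it raises the first bound to $g+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and write $\gon(C)$ for its \emph{gonality}, the least degree of a non-constant map $C\longrightarrow\PP^1$.
In \cite{B}, Bastianelli studies two analogues of this invariant for the surface $C^{(2)}$ of effective divisors of degree two on $C$, and he proves a main theorem for each.
The purpose of this note is to give a simpler proof of both.

\smallskip
The first analogue is the \emph{degree of irrationality} $\degree_r(C^{(2)})$, the least degree of a dominant rational map $C^{(2)}\dashrightarrow\PP^2$.
According to \cite[Theorem 1.3]{B}, a very general curve of genus $g\geq 4$ satisfies $\degree_r(C^{(2)})\geq g-1$.
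Our proof gives a little more.

\begin{theorem}\label{theorem IRR}
If $C$ is a very general curve of genus $g\geq 2$, then $\degree_r(C^{(2)})\geq g+1$.
\end{theorem}

As far as we know, this improvement is new.
The bound $g-1$ is still the one quoted by Izadi, Martin and Zhang \cite{IMZ}, who compute $\degree_r(C^{(2)})$ for several classes of special curves.

\smallskip
The second analogue is the \emph{degree of gonality} $\degree_o(C^{(2)})$, now usually called covering gonality.
It is the least $d$ for which some family of irreducible $d$-gonal curves sweeps out a dense subset of $C^{(2)}$.
The \emph{coordinate curves} $C_p:=\{p+q\mid q\in C\}$ are copies of $C$ and cover the surface, so $\degree_o(C^{(2)})\leq\gon(C)$.
The next statement contains \cite[Theorems 1.5 and 1.6]{B}.

\begin{theorem}\label{theorem GON}
Let $C$ be any smooth curve of genus $g\geq 2$.
Let $\{E_t\}_{t\in T}$ be a family of curves sweeping out a dense subset of $C^{(2)}$, whose general member is irreducible and $d$-gonal.
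\begin{itemize}
\item[$\mathrm{(i)}$] We have $d\geq\gon(C)$. Hence $\degree_o(C^{(2)})=\gon(C)$.
\item[$\mathrm{(ii)}$] Suppose that $g\geq 4$ and that $C$ has no automorphism of order two. If $d=\gon(C)$, then the general $E_t$ is a coordinate curve. In particular, $d=\gon(C)$ if and only if the general $E_t$ is isomorphic to $C$.
\end{itemize}
\end{theorem}

In \cite{B} the case of equality is treated for curves of genus $g\geq 6$ without non-trivial automorphisms.
Bastianelli and Picoco \cite{BP2} later showed that $E_t$ is a coordinate curve whenever $g\geq 6$ and $C$ is not hyperelliptic, bielliptic or a plane quintic.

\smallskip
In both problems one is given $d$ points $P_1,\ldots,P_d\in C^{(2)}$ which depend on a point of a surface without holomorphic $2$-forms, and one studies the divisor $D=P_1+\ldots+P_d$ on $C$.
Following \cite{Mu,LP}, the proof in \cite{B} turns the vanishing of the trace of $2$-forms into a Cayley--Bacharach condition.
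It transfers this condition to a Grassmannian, and bounds the span of $D$ in canonical space by an induction on linear spaces in special position.
The later papers \cite{BP1,BP2,IMZ} take the same route.

We work with the trace identity itself.
It says that the values at $P_1,\ldots,P_d$ of the holomorphic $1$-forms make up an isotropic subspace of a symplectic space of dimension $2d$.
So $D$, if reduced, imposes at most $d$ conditions on $|K_C|$, and the theory of special position is not needed.
If the class of $D$ is constant, the subspace lies in a symplectic space of dimension $2d-2$, and the bound drops to $d-1$.
Thanks to this gain, Theorem \ref{theorem GON}(i) needs no separate argument in genus three or for hyperelliptic curves.
Theorem \ref{theorem IRR} follows by counting the points of a fiber on two coordinate curves.
It uses neither the Brill--Noether theorem for nets nor the Alzati--Pirola bound \cite{AP}, both of which enter the original proof.

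Several ingredients are borrowed.
From \cite{B} we keep the distinction between reduced and non-reduced $D$, the use of Clifford's theorem in the first case and of Abel's theorem in the second, and the remark that for a map to $\PP^2$ all points of $D$ have the same multiplicity.
The restriction of such a map to a coordinate curve also appears there, when that multiplicity is two.
Bounding dimensions by isotropy goes back to Mumford \cite{Mu}, and the passage from $2d$ to $2d-2$ occurs in Voisin's study of orbits of $0$-cycles on abelian surfaces \cite[Section 3]{V}.
These authors apply it to tangent spaces of orbits, whereas we apply it to $H^0(K_C)$.
Finally, the reduction of Theorem \ref{theorem GON}(ii) to $d\leq 4$ is made in \cite{BP2} by means of special position.
We obtain it by writing down one decomposable $2$-form, much as Chen and Martin do on products of curves \cite{CM}.

\smallskip
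Section \ref{section PRELIMINARIES} lists the classical facts we use, and Section \ref{section CORRESPONDENCES} contains the dimension count.
Theorems \ref{theorem GON} and \ref{theorem IRR} are proved in Sections \ref{section GON} and \ref{section IRR}, which are independent of each other.

\begin{notation}
Varieties are complex and irreducible.
A property holds at a \emph{general} (resp.\ \emph{very general}) point if it holds outside a finite (resp.\ countable) union of proper closed subvarieties.
A curve is $d$\emph{-gonal} if its normalization has gonality $d$.
Gonality is a constructible function in families, so the hypothesis of Theorem \ref{theorem GON} may equally be imposed on the very general member.
\end{notation}

\bigskip
\section{Preliminaries}\label{section PRELIMINARIES}

\subsection{Special divisors}

For an effective divisor $D$ on $C$, let
\[
w(D):=g-h^0(K_C-D)
\]
be the number of conditions it imposes on $|K_C|$.
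The Riemann--Roch theorem reads $\dim|D|=\deg D-w(D)$.
Hence Clifford's theorem \cite[Theorem IV.5.4]{H} takes the following form.

\begin{theorem}[Clifford]\label{theorem CLIFFORD}
Let $D$ be an effective divisor of degree $2d>0$ with $w(D)<g$.
Then $w(D)\geq d$.
If equality holds, then either $D\sim K_C$, or $C$ is hyperelliptic and $D\sim d\,g^1_2$.
\end{theorem}

A rational map from $\PP^n$ to an abelian variety is constant.
So, by Abel's theorem, the divisors in the image of a rational map $\PP^n\dashrightarrow C^{(m)}$ are linearly equivalent.

For Theorem \ref{theorem GON} we need two more standard facts.
One is the bound $\gon(C)\leq\left\lfloor\frac{g+3}{2}\right\rfloor$, see \cite[Theorem V.1.1]{ACGH}.
The other is the trisecant lemma: if $n\geq 3$, the general secant line of a smooth non-degenerate curve in $\PP^n$ contains no third point of the curve \cite[Chapter III, \S1]{ACGH}.

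\subsection{Maps from a very general curve}

For Theorem \ref{theorem IRR} we need Riemann's count of moduli, whose proof we recall.

\begin{lemma}\label{lemma RIEMANN}
If $C$ is very general of genus $g\geq 2$, then any morphism of degree $a\geq 2$ from $C$ onto a smooth curve satisfies $2a\geq g+2$.
\end{lemma}

\begin{proof}
If the target has genus $\gamma$, there are at most $b=2g-2-a(2\gamma-2)$ branch points.
The target and the branch points depend on at most $3\gamma-3+b$ moduli, and they determine the cover up to finitely many choices.
Since there are countably many pairs $(a,\gamma)$, a very general curve can occur only if $3g-3\leq 3\gamma-3+b$, that is, $g-1\leq(2a-3)(1-\gamma)$.
This forces $\gamma=0$ and $2a\geq g+2$.
\end{proof}

\bigskip
\section{Correspondences and isotropic subspaces}\label{section CORRESPONDENCES}

\begin{definition}
Let $Y$ be a smooth projective surface.
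By a \emph{correspondence of degree $d$} from $Y$ to $C^{(2)}$ we mean a smooth projective surface $S$ with surjective morphisms
\[
Y\stackrel{\pi}{\longleftarrow}S\stackrel{h}{\longrightarrow}C^{(2)},\qquad \deg\pi=d.
\]
\end{definition}

Choose a dense Zariski open set $U\subset Y$ such that, on $\pi^{-1}(U)$, both maps are \'etale and $h$ avoids the diagonal $\{2p\mid p\in C\}$.
We shall shrink $U$ when convenient.
Near a point $y\in U$, composing the $d$ local inverses of $\pi$ with $h$ gives holomorphic maps $P_i=p_i+q_i$, and each $(p_i,q_i)$ is a local biholomorphism into $C\times C$.
We use the same letters for the values of these maps at $y$, and we set
\[
D_y:=\sum_{i=1}^d(p_i+q_i).
\]
For $\alpha\in H^0(K_C)$, define the covectors
\[
\alpha_i:=(p_i^*\alpha+q_i^*\alpha)(y)\in T_y^*Y,\qquad i=1,\ldots,d.
\]
The differential of $(p_i,q_i)$ gives an isomorphism
\begin{equation}\label{equation SPLITTING}
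T_y^*Y\cong T^*_{p_i}C\oplus T^*_{q_i}C,\qquad \alpha_i\longmapsto\big(\alpha(p_i),\alpha(q_i)\big).
\end{equation}
The next lemma records the trace identities of Mumford \cite{Mu} and of Abel.

\begin{lemma}\label{lemma TRACE}
Let $y\in U$ and $\alpha,\beta\in H^0(K_C)$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $H^0(K_Y)=0$, then $\sum_i\alpha_i\wedge\beta_i=0$.
\item[$\mathrm{(ii)}$] If the linear equivalence class of $D_y$ is constant on $U$, then $\sum_i\alpha_i=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\alpha$ corresponds to a translation-invariant $1$-form on each $\Pic^k(C)$.
Its pull-back under the map $U\longrightarrow\Pic^{2d}(C)$, $y\longmapsto[D_y]$, is $\sum_i\alpha_i$.
This gives (ii).

Its pull-back under the Abel map $C^{(2)}\longrightarrow\Pic^2(C)$ is a holomorphic form $\widetilde\alpha$ with $P_i^*\widetilde\alpha=p_i^*\alpha+q_i^*\alpha$.
Thus, as $y$ varies, $\tau:=\sum_i\alpha_i\wedge\beta_i$ is the holomorphic $2$-form on $U$ obtained by summing $\eta:=h^*(\widetilde\alpha\wedge\widetilde\beta)$ over the sheets of $\pi$.
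By the Cauchy--Schwarz inequality, $\int_U\tau\wedge\overline\tau\leq d\int_S\eta\wedge\overline\eta<\infty$.
Square-integrable holomorphic functions extend across proper analytic subsets, so $\tau\in H^0(K_Y)$.
This gives (i).
\end{proof}

Both main theorems rest on the following result.

\begin{theorem}\label{theorem REDUCED}
Consider a correspondence of degree $d$ from $Y$ to $C^{(2)}$, where $H^0(K_Y)=0$.
Assume that $D_y$ is reduced for general $y$.
\begin{itemize}
\item[$\mathrm{(i)}$] If the linear equivalence class of $D_y$ is constant, then $d\geq g+1$.
\item[$\mathrm{(ii)}$] In any case, $d\geq g$.
\end{itemize}
\end{theorem}

\begin{proof}
Shrink $U$ so that every $D_y$ is reduced, and let $y\in U$.
The space $V:=(T_y^*Y)^{\oplus d}$ has dimension $2d$ and carries the symplectic form
\[
(v,v')\longmapsto\sum_{i=1}^d v_i\wedge v_i'\in{\textstyle\bigwedge^2}\,T_y^*Y\cong\mathbb{C}.
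\]
Let $W$ be the image of the map $H^0(K_C)\longrightarrow V$, $\alpha\longmapsto(\alpha_1,\ldots,\alpha_d)$.
As $D_y$ is reduced, (\ref{equation SPLITTING}) shows that the kernel is $H^0(K_C-D_y)$, so $\dim W=w(D_y)$.
By Lemma \ref{lemma TRACE}(i) the subspace $W$ is isotropic.
Therefore $w(D_y)\leq d$.

(i) By Lemma \ref{lemma TRACE}(ii), $W$ lies in $V_0:=\{v\in V\mid\sum_i v_i=0\}$.
Since $V$ is the orthogonal direct sum of $V_0$ and $\{v_1=\ldots=v_d\}$, the space $V_0$ is symplectic of dimension $2d-2$.
Hence $w(D_y)\leq d-1$.
By Theorem \ref{theorem CLIFFORD} this is possible only if $w(D_y)=g$, and so $g\leq d-1$.

(ii) Suppose that $d<g$.
Then $w(D_y)\leq d<g$, so every $D_y$ achieves equality in Theorem \ref{theorem CLIFFORD}.
Its class is then $K_C$ or $d\,g^1_2$, and does not depend on $y$.
Now (i) gives $d\geq g+1$, a contradiction.
\end{proof}

\bigskip
\section{Degree of gonality}\label{section GON}

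When Theorem \ref{theorem REDUCED} forces $D_y$ to have multiple points, these points move in a linear series of degree at most $d$, unless the family consists of coordinate curves.
This is the idea of Step 3 in the proof of \cite[Theorem 1.5]{B}, and it is our Step 2 below.

\subsection*{Proof of Theorem \ref{theorem GON}}

After shrinking $T$, all the $E_t$ are irreducible and $d$-gonal, and either all or none of them are coordinate curves.
In the first case there is nothing to prove, so assume that none is.
We must show that $d\geq\gon(C)$, and that the inequality is strict under the hypotheses of (ii).
The bound $\gon(C)\leq\left\lfloor\frac{g+3}{2}\right\rfloor$ gives $\gon(C)\leq g$, with strict inequality for $g\geq 4$.
So we may assume that $d<g$.

\step{1}{The correspondence}
We make the usual reduction (cf.\ \cite[Remark 1.5]{BDELU}).
Replace $T$ by a curve along which $E_t$ is not constant.
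The geometric generic member has a rational function of degree $d$, defined over a finite extension $\mathbb{C}(B)$ of $\mathbb{C}(T)$, where $B$ is a smooth projective curve.
Pull the family back to $B$, compactify, and resolve singularities and indeterminacies.
The result is a correspondence of degree $d$ from $Y:=B\times\PP^1$ to $C^{(2)}$, and $H^0(K_Y)=0$.

Fix a general $b\in B$ and let $E$ be the corresponding member of the family.
It comes with a map $f\colon E\dashrightarrow\PP^1$ of degree $d$.
For general $z\in\PP^1$, the points $P_1,\ldots,P_d$ attached to $y=(b,z)$ are the $d$ distinct points of $f^{-1}(z)$.

\step{2}{$d\geq\gon(C)$}
Since $d<g$, Theorem \ref{theorem REDUCED}(ii) shows that $D_{(b,z)}$ is not reduced.
Let $R_z$ be the sum of its multiple points, each taken once.
This defines a rational map $\PP^1\dashrightarrow C^{(m)}$, $z\longmapsto R_z$, with $1\leq m\leq d$.
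If the map were constant and $p$ were a point of $R_z$, then $C_p$ would meet every general fiber of $f$, and so $E=C_p$, which we have excluded.
Thus $\dim|R_z|\geq 1$ by Abel's theorem, and
\[
\gon(C)\leq m\leq d.
\]
This proves (i).

\step{3}{$d=\gon(C)\Rightarrow d\in\{3,4\}$}
From now on assume the hypotheses of (ii), and suppose that $d=\gon(C)$.
Then $m=d$ and $D_{(b,z)}=2R_z$.
Regard the points of $R_z$ as the vertices of a graph with edges $P_1,\ldots,P_d$.
There are no loops or repeated edges, and every vertex lies on exactly two edges.
In particular $d\geq 3$.

Suppose that $d\geq 5$.
Then some vertex $r\notin\{p_1,q_1\}$ is adjacent neither to $p_1$ nor to $q_1$.
As $\deg(R_z-r)<\gon(C)$, the points of $R_z-r$ impose independent conditions on $|K_C|$.
So there are $\alpha,\beta\in H^0(K_C)$ such that, among these points, $\alpha$ is non-zero exactly at $p_1$ and $\beta$ is non-zero exactly at $q_1$.
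By (\ref{equation SPLITTING}) we have $\alpha_1\wedge\beta_1\neq 0$.
Every other edge $P_i$ has an endpoint outside $\{p_1,q_1,r\}$.
Both forms vanish there, so $\alpha_i\wedge\beta_i=0$.
This contradicts Lemma \ref{lemma TRACE}(i).

\step{4}{The triangle and the square}
If $d=\gon(C)=3$, then $C$ is not hyperelliptic, and by Riemann--Roch the three points of $R_z$ are collinear on the canonical curve in $\PP^{g-1}$.
So the general point of $E$ spans a trisecant line.
Since the curves $E$ sweep out a dense subset of $C^{(2)}$ and $g\geq 4$, this contradicts the trisecant lemma.

If $d=\gon(C)=4$, the graph is a square.
The series $|R_z|$ does not depend on $z$, and it is a base-point-free pencil because its degree is $\gon(C)$.
Squares coming from different fibers of $f$ have no edge in common.
They cannot have the same vertices, as four points span only six edges.
Thus $z\longmapsto R_z$ is birational onto the pencil, and a general point of $C$ is a vertex of exactly one square.
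Sending it to the opposite vertex defines a birational map of $C$ of order two, hence an automorphism of order two.
This contradiction proves (ii).
\qed

\bigskip
\section{Degree of irrationality}\label{section IRR}

Let $F\colon C^{(2)}\dashrightarrow\PP^2$ be a dominant rational map of degree $d$.
Resolving its indeterminacies gives a correspondence of degree $d$ from $Y=\PP^2$ to $C^{(2)}$, and for $y\in U$ the $P_i$ are the $d$ distinct points of $F^{-1}(y)$.
We have $H^0(K_{\PP^2})=0$, and the class of $D_y$ is constant by Abel's theorem.

\begin{lemma}[cf.\ {\cite[Section 6]{B}}]\label{lemma MULTIPLICITY}
After shrinking $U$, there is an integer $a\geq 1$ such that, for all $y\in U$, every coordinate curve which meets $F^{-1}(y)$ contains exactly $a$ of its points.
Equivalently, every point of $D_y$ has multiplicity $a$.
\end{lemma}

\begin{proof}
Let $a$ be the degree onto its image of the generically finite map
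\[
C\times C\dashrightarrow C\times\PP^2,\qquad (p,q)\longmapsto\big(p,F(p+q)\big).
\]
The fiber through $(p,q)$ is identified with $C_p\cap F^{-1}(F(p+q))$.
It has $a$ points for all $(p,q)$ outside a proper closed subset $Z\subset C\times C$.
Since $\dim Z\leq 1$, we may remove from $U$ the closure of the image of $Z$ in $\PP^2$.
\end{proof}

\subsection*{Proof of Theorem \ref{theorem IRR}}

If $a=1$, then $D_y$ is reduced and $d\geq g+1$ by Theorem \ref{theorem REDUCED}(i).

Suppose that $a\geq 2$, and take $y\in U$ and $p+q\in F^{-1}(y)$.
By Lemma \ref{lemma MULTIPLICITY}, the restriction of $F$ to $C_p\cong C$ has degree $a$ onto its image.
Lifting it to the normalization of the image, we get $2a\geq g+2$ from Lemma \ref{lemma RIEMANN}.
The fiber $F^{-1}(y)$ has $a$ points on $C_p$ and $a$ points on $C_q$, and these two curves meet only at $p+q$.
Therefore $d\geq 2a-1\geq g+1$.
\qed

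\begin{remark}
The lower bounds of \cite{B} for arbitrary curves follow as well.
Let $C$ be any smooth curve of genus $g\geq 2$, and let $\nu$ be the least degree of a divisor $R$ with $\dim|R|\geq 2$.
If $a\geq 2$, write $D_y=aR_y$, so that $\deg R_y\leq d$.
The map $y\longmapsto R_y$ has finite fibers on $U$, because $y=F(p+q)$ for some $p+q\leq R_y$.
Hence $\dim|R_y|\geq 2$ by Abel's theorem, as observed in \cite{B}.
Together with Theorem \ref{theorem REDUCED}(i), this gives
\[
\degree_r(C^{(2)})\geq\min\{g+1,\nu\}.
\]
One always has $\nu\geq\max\{4,\gon(C)+1\}$.
If $C$ is not hyperelliptic, then $\nu\geq 5$ for $g\geq 4$ by Clifford's theorem, and $\nu\geq 6$ for $g\geq 7$ because a plane quintic has genus at most six.
These estimates imply the lower bounds in \cite[Theorems 1.2 and 1.4]{B}.
\end{remark}

\end{document}
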